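\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\St}{St}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\title{The homotopy type of the space of topological arcs in a $4$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

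\begin{document}

\begin{abstract}
Lin, Xie and Zhang proved that the spaces of smooth, locally flat, and arbitrary topological arcs in a $4$-manifold $X$ have the same $\pi_0$ and $\pi_1$. We compare these spaces in all degrees. The locally flat and the topological arc spaces are weakly homotopy equivalent. When $X$ is smooth, the homotopy fiber of the map from smooth arcs to topological arcs is the space of smooth long knots in $D^4$, so the map is onto on $\pi_2$ with cyclic kernel. We deduce that the weak homotopy type of the space of smooth arcs is independent of the smooth structure of $X$, with no assumption on the fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

The Dax isomorphism \cite{Dax72}, in the form given by Gabai \cite{Gab21}, computes the fundamental group of the space of smooth arcs in a $4$-manifold. Lin--Xie--Zhang \cite[Theorem 1.1]{LXZ26} carried it over to topological $4$-manifolds. They showed that the smooth, locally flat, and topological arc spaces have the same $\pi_0$ and $\pi_1$, and that the Dax exact sequence is independent of the smooth structure. Cha \cite{Cha26} has since given a homological construction of the Dax invariant and a second proof of the topological Dax isomorphism.

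The higher homotopy groups of arc spaces also matter in dimension $4$. For instance, Budney--Gabai \cite{BG19} detect knotted $3$-balls using $\pi_2$. The comparison in \cite{LXZ26} uses general position for families with at most two parameters, and the smoothing theory that would replace it in other dimensions is unavailable for topological $4$-manifolds. In this article we compare the three spaces in every degree.

Let $X$ be a connected topological $4$-manifold with non-empty boundary. We assume neither compactness nor orientability. Let $I=[0,1]$, and fix the germ $e$ along $\partial I$ of an embedding into $X$ that follows two lines of a collar of $\partial X$. Write $x_i=e(i)$. An \emph{arc} is an embedding $f:I\to X$ with $f^{-1}(\partial X)=\partial I$ that agrees with $e$ near $\partial I$. Whenever $X$ is given a smooth structure, we require $e$ to be a smooth embedding transverse to $\partial X$. Following \cite{LXZ26}, we consider three spaces.

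The space $\Emb^{top}(I,X)$ consists of all arcs, wild ones included, and has the compact-open topology.

The simplicial set $\Emb^{lf}(I,X)$ has as $n$-simplices the locally flat families of arcs over $\Delta^n$; see Section \ref{subsec_families}.

For smooth $X$, the space $\Emb^{sm}(I,X)$ consists of the smooth arcs. We topologize it as the colimit, over neighborhoods of $\partial I$, of the $C^\infty$ spaces of arcs equal to $e$ on that neighborhood. This does not affect its weak homotopy type.

The same definitions apply with $I$ replaced by a compact $1$-manifold $L$; if $L$ is closed, $\partial X$ may be empty. Let $\cK=\Emb^{sm}(I,D^4)$ be the space of long knots. It is simply connected, and $\pi_2\cK\cong\bZ$ \cite[Proposition 3.9]{Bud08}. Our main result is as follows.

\begin{Theorem}\label{thm_main}
\begin{enumerate}
\item The map $|\Emb^{lf}(I,X)|\to\Emb^{top}(I,X)$ is a weak homotopy equivalence. The same holds with $I$ replaced by any compact $1$-manifold.
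\item Suppose $X$ is smooth and $f_0$ is a smooth arc. Then there is a homotopy fiber sequence over $f_0$
\[
\cK\to\Emb^{sm}(I,X)\to\Emb^{top}(I,X),
\]
whose first map inserts long knots into a tubular neighborhood of $f_0$. In particular, the second map is bijective on $\pi_0$ and $\pi_1$, and there is an exact sequence
\[
\pi_3\Emb^{top}(I,X)\to\bZ\to\pi_2\Emb^{sm}(I,X)\to\pi_2\Emb^{top}(I,X)\to0.
\]
\item Let $\tau_0,\tau_1$ be smooth structures on $X$ that agree near $x_0$ and $x_1$. Then there is a weak homotopy equivalence
\[
\Emb^{sm}(I,X_{\tau_0})\simeq\Emb^{sm}(I,X_{\tau_1})
\]
that commutes up to homotopy with the maps to $\Emb^{top}(I,X)$.
\end{enumerate}
\end{Theorem}

Deleting a boundary point other than $x_0,x_1$ makes $X$ smoothable and does not change its arcs. Hence Part (2) gives information about $\Emb^{top}(I,X)$ for every $X$. A homeomorphism of smooth $4$-manifolds can be isotoped to be a diffeomorphism near the boundary, so Part (3) says that the weak homotopy type of the smooth arc space is a homeomorphism invariant.

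The fiber in Part (2) does not depend on $X$, but its image in homotopy groups does, and both extremes occur.

\begin{Corollary}\label{cor_examples}
Let $X$ be smooth, take any smooth arc as base point, and let $k\ge2$.
\begin{enumerate}
\item If $X$ is aspherical, then $\Emb^{sm}(I,X)\simeq\cK\times\Emb^{top}(I,X)$.
\item If $x_1$ lies on a boundary component diffeomorphic to $S^3$ that does not contain $x_0$, then there is an exact sequence
\[
0\to\pi_k\Emb^{sm}(I,X)\to\pi_k\Emb^{top}(I,X)\to\pi_{k-1}\cK\to0.
\]
Thus the smooth and topological arc spaces have the same $\pi_2$, and the map on $\pi_3$ has cokernel $\bZ$.
\end{enumerate}
\end{Corollary}

\begin{remark}
The assertions about $\pi_0$ and $\pi_1$ of arc spaces in Theorem \ref{thm_main} are due to \cite{LXZ26} for oriented $X$; that paper attributes the smooth-to-topological comparison in these degrees in essence to Robinson. Part (1) has classical analogues in high dimensions, for which see Lashof \cite{Las76} and \cite[Remark 6.6]{BW18}. Miller \cite{Mil75} proved that the space of PL embeddings of codimension $4$ is locally contractible at every topological embedding. To our knowledge these results do not cover $1$-manifolds in $4$-manifolds.
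\end{remark}

\begin{remark}
In ambient dimension other than $4$, smooth and locally flat embedding spaces are compared by smoothing theory \cite{Las76,ST24}. In dimension $4$, Salvatore--Turchin \cite{ST24} treat disk embeddings using the PL category instead. According to \cite[Remark 1.3]{LXZ26}, forthcoming work of Kremer--Kupers also compares smooth and locally flat embeddings. We have not seen that work, and it may overlap with Proposition \ref{prop_square} below.
\end{remark}

\begin{remark}
Viro asked whether spaces of knots can detect exotic smooth structures on $4$-manifolds. After results of Arone--Szymik \cite{AS22} in low degrees, Knudsen--Kupers \cite{KK24} showed that they cannot for compact simply connected manifolds. Their method shows that embedding calculus sees only the vector bundle refinement of the tangent microbundle. In general, two smooth structures may give different refinements, distinguished by the Casson--Sullivan class in $H^3(X;\bZ/2)$. Part (3) answers the question for arcs with no hypothesis on this class. Its proof uses a splitting of based loop spaces, and we do not claim the corresponding statement for circles.
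\end{remark}

Section \ref{sec_smooth} compares smooth and locally flat arcs. In place of smoothing theory, it uses the fact that a topological tube around an arc is a contractible smooth manifold, and so has the same smooth arc space as a ball. Section \ref{sec_top} proves that locally flat embeddings are locally $k$-connected near every topological embedding, for all $k$. Section \ref{sec_independence} treats the dependence on the smooth structure, and Section \ref{sec_proof} assembles the results.

\section{Smooth and locally flat arcs when $X$ is smooth}\label{sec_smooth}

We abbreviate $E^{sm}(Y)=\Emb^{sm}(I,Y)$ and $E^{lf}(Y)=\Emb^{lf}(I,Y)$, and we pass between spaces and simplicial sets by singular complexes and geometric realization. A \emph{tube} around a smooth arc $f_0$ is an open tubular neighborhood $\nu$, smoothly identified with $I\times\bR^3$ so that $f_0$ is the zero section. Note that $E^{sm}(\nu)\simeq\cK$. The goal of this section is the following result.

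\begin{Proposition}\label{prop_square}
Let $X$ be smooth and let $\nu$ be a tube around a smooth arc. Then the following square is homotopy cartesian:
\[
\begin{tikzcd}
E^{sm}(\nu)\ar[r]\ar[d]&E^{sm}(X)\ar[d]\\
E^{lf}(\nu)\ar[r]&E^{lf}(X).
\end{tikzcd}
\]
\end{Proposition}

\subsection{Locally flat families}\label{subsec_families}

In this subsection $X$ need not be smooth. Let $L$ be a compact $1$-manifold, let $A\subset L$ be compact, and let $P$ be a compact polyhedron. A \emph{family along $A$ over $P$} is a continuous family of embeddings $g_p:N\to X$, $p\in P$, of an open neighborhood $N$ of $A$. We require $g_p$ to send $N\setminus\partial L$ into $\Int X$, and to equal $e$ on a neighborhood of $N\cap\partial L$ independent of $p$. Two families are identified if they agree after shrinking $N$. If $A$ is not mentioned, then $A=L$.

The family is \emph{locally flat} if each point of $P\times(N\setminus\partial L)$ has a neighborhood $P'\times J$ on which $(p,t)\mapsto(p,g_p(t))$ extends to an open embedding $P'\times J\times\bR^3\to P'\times X$ over $P'$. Locally flat families pull back along continuous maps of parameter spaces. Families of smooth embeddings that are continuous in the $C^\infty$ topology are locally flat.

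Let $\cH(X)$ be the group of homeomorphisms of $X$ with compact support in $\Int X$, topologized as the colimit over supports. We use three known results.

\begin{enumerate}
\item[(F1)] \emph{Isotopy extension} \cite{EK71}, \cite[Section 6]{Sie72}. If $g$ is a locally flat family along $A$ over a disk $P$ and $*\in P$, there is a continuous map $\varphi:P\to\cH(X)$ with $\varphi_*=\id$ and $g_p=\varphi_p\circ g_*$ as families along $A$.
\item[(F2)] \emph{Smoothing} \cite[Section 8.2]{FQ90}. A connected noncompact $4$-manifold has a smooth structure. By uniqueness of collars, it can be chosen so that $e$ is smooth and transverse to the boundary.
\item[(F3)] In a smooth $4$-manifold $Y$, every component of $E^{lf}(Y)$ contains a smooth arc. See \cite[Theorem 2.2.2]{Qui82} and \cite[Proposition 2.1]{LXZ26}, applied in an orientable neighborhood of the given arc.
\end{enumerate}

We also use general position: in a smooth $4$-manifold, maps of $L$ can be approximated by smooth embeddings, and smooth arcs that are homotopic relative to their endpoints are smoothly isotopic.

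Let $g$ be a locally flat family along $A$ over a simplex $\Delta$, and let $\rho:\Delta\to\Lambda$ be a retraction onto a horn. With $\varphi$ as in (F1), the homeomorphisms $\theta_q=\varphi_q\varphi_{\rho(q)}^{-1}$ satisfy
\begin{equation}\label{eqn_theta}
g_q=\theta_q\circ g_{\rho(q)}\quad(q\in\Delta),\qquad\theta_q=\id\quad(q\in\Lambda).
\end{equation}
It follows that a family which is locally flat over each simplex of a triangulation of $P$ is locally flat over $P$. Indeed, given $p\in P$, subdivide so that $p$ is a vertex. One then constructs $\psi$ on the star of $p$ with $g_q=\psi_q\circ g_p$, one simplex at a time, extending from the horn at $p$ by $\psi_q=\theta_q\psi_{\rho(q)}$. So locally flat families can be glued along subpolyhedra. In particular, $\Emb^{lf}(L,X)$ is a Kan subcomplex of $\Sing\Emb^{top}(L,X)$, and its homotopy groups can be computed using locally flat families over spheres and disks. The same holds for the subcomplex lying in any open subset of $\Emb^{top}(L,X)$.

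\begin{Lemma}[{see \cite[Lemma 2.5]{LXZ26}}]\label{lem_alexander}
$E^{lf}(\nu)$ is contractible.
\end{Lemma}

\begin{proof}
Write $\nu=[-1,1]\times\bR^3\subset\bR^4$, with core $f_0$. By (F3) and general position, $E^{lf}(\nu)$ is connected. By (F1), every simplex therefore has the form $g_q=\varphi_q\circ f_0$ with $\varphi_q\in\cH(\nu)$. Extend $\varphi_q$ by the identity, and set $\varphi_q^t(y)=t\varphi_q(y/t)$ for $0<t\le1$ and $\varphi_q^0=\id$. The locally flat family $\varphi_q^t\circ f_0$ depends only on $g$, so these families define a contraction.
\end{proof}

\subsection{Smooth arcs and null-homotopic inclusions}

Consider the category of connected smooth $4$-manifolds $Y$ containing $\nu=I\times\bR^3$ as an open subset, with open inclusions as morphisms. The core of $\nu$ is the base point of $E^{sm}(Y)$. For a functor $\Phi$ from this category to pointed spaces, put
\[
\overline\Phi(Y)=\hofib\big(\Phi(\nu)\to\Phi(Y)\big).
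\]
Call $\Phi$ \emph{negligible} if for each $k\ge0$ there is an $N\geq 1$ with the following property: for every chain $Y_0\subset\dots\subset Y_N$ of null-homotopic inclusions, the map $\pi_k\overline\Phi(Y_0)\to\pi_k\overline\Phi(Y_N)$ is trivial. It is important that $N$ does not depend on the chain.

\begin{Lemma}\label{lem_negligible}
The functor $E^{sm}$ is negligible.
\end{Lemma}

\begin{proof}
{\bf Closure properties.} Constant functors are negligible, and if $\Phi$ is negligible then so is $\Omega\Phi$. Suppose $\Phi'\to\Phi\to\Phi''$ is a natural homotopy fiber sequence whose outer terms are negligible, with constants $N'$ and $N''$ in degree $k$. Since homotopy limits commute, the sequence of pointed sets $\pi_k\overline{\Phi'}\to\pi_k\overline\Phi\to\pi_k\overline{\Phi''}$ is exact. After $N''$ inclusions, a class in the middle comes from the left, and after $N'$ more it is trivial. Hence $\Phi$ is negligible. It follows that negligible functors are closed under finite products, and then under homotopy pullbacks, by the fiber sequence $\Omega\Phi_0\to\Phi_1\times^h_{\Phi_0}\Phi_2\to\Phi_1\times\Phi_2$. So they are closed under homotopy limits of punctured cubes.

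\medskip
{\bf Configuration spaces.} Let $T\subset\Int\nu$ be finite, and choose a base point $y\in\Int\nu\setminus T$. We claim that $Y\mapsto Y\setminus T$ is negligible, with $N=1$.

Choose a closed half-ball $B\subset\nu$ that meets $\partial\nu$ in its flat face and contains $T\cup\{y\}$ in its interior. Let the $3$-disk $B'$ be its frontier, and let $Y^-$ be the closure of $Y\setminus B$. Then $Y\setminus T=Y^-\cup_{B'}(B\setminus T)$, and the inclusions $Y^-\to Y$ and $B\setminus T\to\nu\setminus T$ are homotopy equivalences. If $Y_0\to Y_1$ is null-homotopic, so is $Y_0^-\to Y_1^-$. Since $B'$ is contractible, the latter map is homotopic relative to $B'$ to a map into $B'$. Thus $Y_0\setminus T\to Y_1\setminus T$ is homotopic relative to $B\setminus T$ to a map into $B\setminus T$. It is therefore trivial on relative homotopy sets, which proves the claim.

Let $C_r(Y)$ be the space of ordered configurations of $r$ points of $\Int Y$. Let $C_r'(Y)$ be the space of such configurations with a nonzero tangent vector at each point. Both are based at a configuration on the core of $\nu$. The fibration $C_r(Y)\to C_{r-1}(Y)$ has fiber of the form $\Int Y\setminus T\simeq Y\setminus T$, and the fiber of $C_r'(Y)\to C_r(Y)$ is a constant functor. By induction, $C_r$ and $C_r'$ are negligible.

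\medskip
{\bf Arcs.} Choose open intervals $J_0,\dots,J_n$ with disjoint closures in $\Int I$. For a non-empty $S\subset\{0,\dots,n\}$, let $E_S(Y)$ be the space of smooth embeddings of $I\setminus\bigcup_{i\in S}J_i$ in $Y$, with the usual conditions at $\partial I$. Taking the derivative at the midpoints of the interior components gives a natural weak equivalence $E_S(Y)\to C'_{|S|-1}(Y)$. By the convergence theorem of embedding calculus \cite{GK15}, \cite[Corollary 2.5]{GW99} (see \cite{Sin09} for this model), the restriction map
\[
E^{sm}(Y)\to\holim_{S\ne\emptyset}E_S(Y)
\]
is at least $(n-1)$-connected for every smooth $4$-manifold $Y$. The noncompact case follows from the compact one by exhaustion. The target is negligible by the previous steps. For given $k$, choosing $n\ge k+4$ proves the lemma.
\end{proof}

The next statement is a smooth counterpart of a PL theorem of Millett \cite{Mlt78}.

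\begin{Lemma}\label{lem_contractible}
If $Y$ is a contractible smooth $4$-manifold and $\nu\subset Y$ is a tube, then $E^{sm}(\nu)\to E^{sm}(Y)$ is a weak equivalence.
\end{Lemma}

\begin{proof}
The identity of $Y$ is null-homotopic, so Lemma \ref{lem_negligible} shows that the homotopy fiber over the core is weakly contractible. The space $E^{sm}(Y)$ is connected by general position.
\end{proof}

\subsection{Smooth arcs in topological tubes}

Let $X$ and $\nu$ be as in Proposition \ref{prop_square}, and write $\cH=\cH(X)$. Consider the open subset
\[
W=\{(\varphi,g)\mid g(I)\subset\varphi(\nu)\}\subset\cH\times E^{sm}(X).
\]

\begin{Lemma}\label{lem_quasifibration}
The projection $\pi:W\to\cH$ is a quasifibration. That is, each fiber maps to the corresponding homotopy fiber by a weak equivalence.
\end{Lemma}

\begin{proof}
The fiber over $\varphi$ is $E^{sm}(\varphi(\nu))$, where the contractible open set $\varphi(\nu)$ has the smooth structure induced from $X$. Fix $\varphi_0\in\cH$. Choose a smooth arc in $\varphi_0(\nu)$ and a tube $\nu'$ around it with compact closure in $\varphi_0(\nu)$. Then $\nu'\subset\varphi(\nu)$ for all $\varphi$ near $\varphi_0$. Let $O\subset\cH$ be any open set on which this inclusion holds. By Lemma \ref{lem_contractible}, the map
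\begin{equation}\label{eqn_local_model}
O\times E^{sm}(\nu')\to\pi^{-1}(O)
\end{equation}
is a weak equivalence on each fiber over $O$. We show that it is a weak equivalence.

Let $R$ be the space of pairs $(\varphi,\gamma)$, where $\varphi\in O$ and $\gamma$ is a path in $E^{sm}(\varphi(\nu))$ with $\gamma(1)\in E^{sm}(\nu')$. It deformation retracts to the subspace $O\times E^{sm}(\nu')$ of constant paths. The map
\[
R\to\pi^{-1}(O),\qquad(\varphi,\gamma)\mapsto(\varphi,\gamma(0))
\]
is the restriction to an open subset of a path fibration over $O\times E^{sm}(X)$. It is therefore a Serre microfibration: homotopies of disks can be lifted for a short time. Its fibers are the homotopy fibers of the maps $E^{sm}(\nu')\to E^{sm}(\varphi(\nu))$, which are weakly contractible. A Serre microfibration with weakly contractible fibers is a Serre fibration \cite[Lemma 2.2]{Wei05}, and hence a weak equivalence. So \eqref{eqn_local_model} is a weak equivalence.

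Consequently $\pi$ is a quasifibration over $O$. The sets $O$ obtained in this way cover $\cH$, and an open subset of one of them is again such a set. By the local criterion of Dold--Thom \cite[Satz 2.2]{DT58}, $\pi$ is a quasifibration.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_square}]
Define $\mu:\Sing\cH\times E^{lf}(\nu)\to E^{lf}(X)$ by $\mu(\varphi,g')=\varphi\circ g'$. This is a Kan fibration. Indeed, if a simplex $g$ has a lift $(\varphi,g')$ over a horn, then in the notation of \eqref{eqn_theta} the pair $(\theta_q\varphi_{\rho(q)},g'_{\rho(q)})$ extends the lift. The pullback of $\mu$ to $\Sing E^{sm}(X)$ is $\Sing W$. We obtain a commutative diagram
\[
\begin{tikzcd}
\Sing E^{sm}(\nu)\ar[r]\ar[d]&\Sing W\ar[r]\ar[d]&\Sing E^{sm}(X)\ar[d]\\
E^{lf}(\nu)\ar[r]\ar[d]&\Sing\cH\times E^{lf}(\nu)\ar[r,"\mu"]\ar[d]&E^{lf}(X)\\
\{\id\}\ar[r]&\Sing\cH.&
\end{tikzcd}
\]
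The lower square and the right square are pullbacks along fibrations, so they are homotopy cartesian. The rectangle formed by the two left squares is homotopy cartesian by Lemma \ref{lem_quasifibration}. Hence so is the upper left square, and therefore so is the upper rectangle, which is the square in the statement.
\end{proof}

We will use the following consequence for topological manifolds.

\begin{Corollary}\label{cor_lf_null}
For each $k\ge0$ there is an integer $N(k)\geq 1$ with the following property. Let $Y_0\subset\dots\subset Y_{N(k)}$ be null-homotopic open inclusions of connected topological $4$-manifolds, with $x_0,x_1\in\partial Y_0$. Then every locally flat family of arcs in $Y_0$ over $S^k$ extends to a locally flat family in $Y_{N(k)}$ over $D^{k+1}$.
\end{Corollary}

\begin{proof}
Deleting a boundary point other than $x_0,x_1$ changes neither the arcs nor the homotopy types of the manifolds. So by (F2) we may assume that the largest manifold, and hence the chain, is smooth. For $k=0$, (F3) and general position allow us to take $N(0)=1$. For $k\ge1$, by (F3) we may assume that the family is based at a smooth arc, with tube $\nu\subset Y_0$. Lemma \ref{lem_alexander} and Proposition \ref{prop_square} give bijections
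\[
\pi_kE^{lf}(Y_j)\cong\pi_k\big(E^{lf}(Y_j),E^{lf}(\nu)\big)\cong\pi_{k-1}\overline{E^{sm}}(Y_j)
\]
compatible with the inclusions. Now apply Lemma \ref{lem_negligible}.
\end{proof}

\section{Locally flat and topological embeddings}\label{sec_top}

In this section $X$ is a topological $4$-manifold with a compatible metric, and $L$ is a compact $1$-manifold. Distances between maps are measured in the supremum metric. We prove the following proposition.

\begin{Proposition}\label{prop_lf_top}
The inclusion $\Emb^{lf}(L,X)\subset\Sing\Emb^{top}(L,X)$ is a weak equivalence.
\end{Proposition}

A wild arc need not have small neighborhoods that are balls. It does have arbitrarily long chains of small neighborhoods with null-homotopic inclusions. We use these chains and Corollary \ref{cor_lf_null} to fill gaps in partially defined embeddings, with parameters. The first lemma adapts an argument of Uspenskij \cite{Usp98} on continuous selections.

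\begin{Lemma}\label{lem_selection}
Let $Y$ be a $4$-manifold with $x_0,x_1\in\partial Y$, and let $P$ be an $n$-disk. Let $W_0\subset\dots\subset W_n$ be open subsets of $P\times Y$, with slices $W_j(p)\subset Y$. Assume that for every $p\in P$:
\begin{enumerate}
\item $W_0(p)$ contains a locally flat arc;
\item for $j<n$, every locally flat family of arcs in $W_j(p)$ over $S^j$ extends to one in $W_{j+1}(p)$ over $D^{j+1}$.
\end{enumerate}
Then every locally flat family $z$ over $\partial P$ with $z_p(I)\subset W_0(p)$ extends to a locally flat family over $P$ with $z_p(I)\subset W_n(p)$.
\end{Lemma}

\begin{proof}
Note that a compact subset of $W_j(p)$ lies in $W_j(p')$ for all $p'$ near $p$. For a simplex $\sigma$ of a triangulation, let $\St\sigma$ be the union of the closed simplices containing it. We construct successively finer triangulations $T_j$ of $P$ and locally flat families $z^j$ over the union $Q_j$ of $\partial P$ and the $j$-skeleton of $T_j$, such that
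\begin{equation}\label{eqn_star}
z^j_q(I)\subset W_j(p)\quad\text{for all simplices $\sigma\subset Q_j$, all $q\in\sigma$ and all $p\in\St\sigma$.}
\end{equation}
If $T_0$ is fine enough, compactness and (1) allow us to take $z^0=z$ on $\partial P$ and to choose suitable arcs at the other vertices.

Suppose $T_j$ and $z^j$ are given, with $j<n$. Let $\sigma\not\subset\partial P$ be a $(j+1)$-simplex. For each $p\in\St\sigma$, the family $z^j|_{\partial\sigma}$ lies in $W_j(p)$, so it has a filling in $W_{j+1}(p)$. By compactness there is $\eta>0$, independent of $\sigma$, such that for each subset of $\St\sigma$ of diameter less than $\eta$, a single filling works for all $p$ in that subset.

Let $T_{j+1}$ be a subdivision whose stars have diameter less than $\eta$. Let $r:T_{j+1}\to T_j$ be a simplicial map that sends each vertex to a vertex of the smallest simplex of $T_j$ containing it. Then $r$ maps each simplex of $T_j$ into itself. Hence $r(\partial P)\subset\partial P$, and $\St\sigma'\subset\St r(\sigma')$ for every simplex $\sigma'$ of $T_{j+1}$. On a simplex $\sigma'\subset Q_{j+1}$ with $r(\sigma')\subset Q_j$, put $z^{j+1}=z^j\circ r$. Any other simplex $\sigma'\subset Q_{j+1}$ is mapped isomorphically onto a $(j+1)$-simplex $\sigma\not\subset\partial P$. There we use the pullback under $r$ of a filling of $z^j|_{\partial\sigma}$ that works on $\St\sigma'$. This gives \eqref{eqn_star} for $j+1$.

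The family $z^n$ is defined over $P$ and satisfies $z^n_p(I)\subset W_n(p)$. On $\partial P$ it equals $z\circ\rho$, where $\rho$ maps each simplex of $T_0$ into itself. The arcs $z_{(1-t)\rho(q)+tq}$ lie in $W_0(q)$ by \eqref{eqn_star} for $j=0$, and they form a homotopy from $z\circ\rho$ to $z$. Shrink the domain of $z^n$ radially and insert this homotopy in the resulting collar. Since $W_n$ is open, a thin enough collar gives the required extension.
\end{proof}

A \emph{marking} of $L$ is a finite union $A\subset\Int L$ of disjoint nondegenerate closed intervals that meets every component of $L$. Its \emph{gaps} are the closures of the components of $L\setminus A$. They are pairwise disjoint closed intervals. If $h$ is a locally flat family along $A$, a \emph{completion} of $h$ is a locally flat family of embeddings of $L$ that restricts to $h$ along $A$.

\begin{Lemma}\label{lem_completion}
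Let $f\in\Emb^{top}(L,X)$, let $A$ be a marking, and let $n\ge0$. For each gap $G$, let $U_G$ be an open neighborhood of $f(G)$. Then there are open neighborhoods $U'_G\subset U_G$ of $f(G)$ and a number $\delta>0$ with the following property.

Let $h$ be a locally flat family along $A$ over an $n$-disk $P$ that is within $\delta$ of $f$ on $A$. Then every completion of $h$ over $\partial P$ that maps each gap $G$ into $U'_G$ extends to a completion over $P$ that maps each $G$ into $U_G$.
\end{Lemma}

\begin{proof}
{\bf Choice of neighborhoods.} Let $N=\max_{k\le n}N(k)$ and $m=2Nn$. For each gap $G$, choose closed intervals
\[
G=C_0\subset C_1\subset\dots\subset C_{m+1},
\]
each obtained from the previous one by prolonging it slightly into $A$ at every end that is not in $\partial L$. We arrange that $f(C_{m+1})\subset U_G$ and that the intervals $C_{m+1}$ of different gaps are disjoint. Write $C_j^\circ$ for the interior of $C_j$ as a subset of $L$, so that $C_j\subset C_{j+1}^\circ$.

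Next choose connected open sets $U_G\supset Y_m\supset\dots\supset Y_0$, in this order, such that
\[
f(C_j)\subset Y_j,\qquad\overline{Y_j}\cap f(L\setminus C_{j+1}^\circ)=\emptyset,
\]
and such that each inclusion $Y_j\subset Y_{j+1}$ is null-homotopic. The last condition can be met because a compact contractible subset of an absolute neighborhood retract has a neighborhood whose inclusion is null-homotopic. We also take the sets $Y_m$ of different gaps to be disjoint. Put $U'_G=Y_0$. Choose $\delta$ so that, for every gap and every $j\le m$, a family $h$ as in the statement satisfies
\begin{equation}\label{eqn_close}
h_p(A\cap C_j)\subset Y_j,\qquad h_p(A\setminus C_{j+1}^\circ)\cap Y_j=\emptyset.
\end{equation}

\medskip
{\bf The complements of $h_p(A)$.} Fix $G$ and $p$, and put $M_j=Y_j\setminus h_p(A)$. These manifolds are connected, as $h_p(A)$ is closed and one-dimensional. We claim that $M_j\to M_{j+2}$ is null-homotopic for $j\le m-2$.

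Let $A'=A\setminus C_{j+2}^\circ$ and $Z=Y_{j+2}\setminus h_p(A')$. By \eqref{eqn_close}, we have $M_j\subset Y_j\subset Y_{j+1}\subset Z$, so $M_j\to Z$ is null-homotopic. It remains to show that the inclusion $M_{j+2}\to Z$ is a homotopy equivalence.

The set $A'$ is obtained from $A$ by cutting off one or two terminal segments, and $h_p$ maps the closures of these segments into $Y_{j+2}$. Slide them back along $h_p(A)$ through finitely many flat charts. This gives an ambient isotopy $\psi_s$, supported in $Y_{j+2}$, with $\psi_0=\id$ and
\[
\psi_s(h_p(A))\subset h_p(A),\qquad\psi_s(h_p(A'))\subset h_p(A'),\qquad\psi_1(h_p(A))=h_p(A').
\]
Each $\psi_s^{-1}$ maps $M_{j+2}$ into itself and $Z$ into itself, and $\psi_1^{-1}(Z)=M_{j+2}$. Hence $\psi_1^{-1}$ is a homotopy inverse of the inclusion, and the claim follows.

\medskip
{\bf Filling a gap.} By (F1), write $h_p=\varphi_p\circ h_*$ along $A$. Let $a$ be an endpoint of $G$ lying in $A$. Take a chart $\bR^4$ centered at $h_*(a)$ in which $h_*$ is linear near $a$ and $h_*(A)$ is a closed ray from the origin. In polar coordinates the complement of this ray is $(0,\infty)\times(S^3\setminus\mathrm{pt})$. Attach $\{0\}\times(S^3\setminus\mathrm{pt})$ as new boundary. Doing this at each such $a$ turns $X\setminus h_*(A)$ into a $4$-manifold $\widehat X$, with a map $\beta:\widehat X\to X$ that collapses each new boundary component to the corresponding point $h_*(a)$.

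The germs of $h_*$ at these endpoints, and the germ of $e$ if $G$ meets $\partial L$, give a boundary condition for arcs $G\to\widehat X$. Locally flat families $z_p$ of such arcs correspond exactly to locally flat extensions of $h_p$ across $G$, by the formula $\varphi_p\circ\beta\circ z_p$.

The open set $\widehat M_j(p)=(\varphi_p\circ\beta)^{-1}(Y_j)$ contains the endpoints of these arcs, by \eqref{eqn_close}. Removing its new boundary gives a manifold that $\varphi_p$ identifies with $M_j$. So $\widehat M_j(p)$ is connected, and $\widehat M_j(p)\to\widehat M_{j+2}(p)$ is null-homotopic. Put $W_j(p)=\widehat M_{2Nj}(p)$ for $0\le j\le n$. These are the slices of open subsets of $P\times\widehat X$. Hypothesis (1) of Lemma \ref{lem_selection} holds by (F2) and general position, and hypothesis (2) holds by Corollary \ref{cor_lf_null}.

Lemma \ref{lem_selection} now extends $h$ across $G$, with $G$ mapped into $Y_m$ and with the prescribed values over $\partial P$. The extensions across different gaps have disjoint images, so together they form the required completion.
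\end{proof}

We can now prove local connectivity in all degrees. The idea is to join two nearby families through a third, which agrees with the first along one marking and with the second along another.

\begin{Lemma}\label{lem_local}
For every $f\in\Emb^{top}(L,X)$, $k\ge0$ and $\epsilon>0$, there is $\delta>0$ such that every locally flat family over $S^k$ within $\delta$ of $f$ extends to a locally flat family over $D^{k+1}$ within $\epsilon$ of $f$.
\end{Lemma}

\begin{proof}
Choose disjoint markings $A_1,A_2$ such that $f(G)$ has diameter less than $\epsilon/3$ for every gap $G$ of either one. Let $U_G$ be the $\epsilon/3$-neighborhood of $f(G)$. Apply Lemma \ref{lem_completion} to each of these markings with $n=k+1$, obtaining sets $U'_G$. Each gap $H$ of the marking $A_1\cup A_2$ lies in a gap $G_1$ of $A_1$ and in a gap $G_2$ of $A_2$. Put $U_H=U'_{G_1}\cap U'_{G_2}$, and apply Lemma \ref{lem_completion} to $A_1\cup A_2$ with $n=k$, obtaining sets $U'_H$.

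Choose $\delta<\epsilon$ smaller than the three constants given by the lemma and smaller than one third of the distance from $f(A_1)$ to $f(A_2)$. Require also that any map within $\delta$ of $f$ sends each gap of each of the three markings into the corresponding set $U'$.

Let $g^0$ be a locally flat embedding, and let $g$ be a locally flat family over $D^k$ equal to $g^0$ over $\partial D^k$, both within $\delta$ of $f$. For $k=0$ these are just two embeddings. It suffices to find a locally flat homotopy from $g$ to the constant family $g^0$, relative to $\partial D^k$ and within $\epsilon$ of $f$.

Let $h_p$ equal $g_p$ near $A_1$ and $g^0$ near $A_2$. The two parts have disjoint images, so $h$ is a locally flat family along $A_1\cup A_2$. Over $\partial D^k$ it has the completion $g^0$. This extends to a completion $g'$ over $D^k$ with $g'_p(H)\subset U_H$ for all $H$. A gap $G$ of $A_1$ or of $A_2$ is a union of gaps $H$ and of intervals on which $g'_p$ equals $g^0$ or $g_p$. Therefore $g'_p(G)\subset U'_G$.

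The families $g$ and $g'$ agree along $A_1$. Regard their common restriction as a family over $D^k\times[0,1]$, constant in the last coordinate. It has a completion over the boundary of this disk, given by $g$ on the bottom, $g'$ on the top, and $g^0$ on the side. Lemma \ref{lem_completion} extends this to a homotopy from $g$ to $g'$. The homotopy is stationary on $A_1$ and maps each gap $G$ into $U_G$, so it stays within $\epsilon$ of $f$. Since $g'$ and $g^0$ agree along $A_2$, the same argument gives a homotopy from $g'$ to $g^0$.
\end{proof}

The passage from local connectivity to a weak equivalence is classical. It goes back to Eilenberg--Wilder \cite{EW42}, and is used in low degrees in \cite[Section 2]{LXZ26}, following Cerf and Robinson.

\begin{proof}[Proof of Proposition \ref{prop_lf_top}]
First, every $f\in\Emb^{top}(L,X)$ is a limit of locally flat embeddings. To see this, remove a point of $X\setminus f(L)$, smooth the rest by (F2), and use general position.

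Now let $Z\subset\Emb^{top}(L,X)$ be compact, let $n\ge0$, and let $\epsilon>0$. We claim that there is $\delta>0$ with the following property. If $(P,Q)$ is a compact polyhedral pair with $\dim P\le n$ and $F:P\to Z$ is continuous, then every locally flat family over $Q$ within $\delta$ of $F|_Q$ extends to one over $P$ within $\epsilon$ of $F$.

By compactness, the constant in Lemma \ref{lem_local} can be chosen uniformly for $f\in Z$. Choose $\epsilon=\epsilon_n>\dots>\epsilon_0=\delta$ such that $4\epsilon_j\le\epsilon_{j+1}$, and such that families over $S^j$ within $2\epsilon_j$ of a point of $Z$ can be filled within $\epsilon_{j+1}/2$ of that point. Triangulate $(P,Q)$ so that the image under $F$ of each simplex has diameter less than $\delta$. At the vertices outside $Q$, choose locally flat embeddings within $\delta$ of $F$. If the family is defined on the $j$-skeleton and is within $\epsilon_j$ of $F$ there, then it extends over each remaining $(j+1)$-simplex within $\epsilon_{j+1}$ of $F$. The claim follows by induction.

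Finally, let $F:\Delta^k\to\Emb^{top}(L,X)$ be continuous and locally flat over $\partial\Delta^k$. Take $Z=F(\Delta^k)$ and $n=k+1$, and let $\delta_1>\delta_2>\cdots$ be constants for $\epsilon=1,\frac12,\frac13,\dots$. By the claim, there are locally flat families $F_i$ over $\Delta^k$ within $\delta_i$ of $F$ and equal to $F$ over $\partial\Delta^k$. By the claim applied to $\Delta^k\times[0,1]$, there is a homotopy from $F_i$ to $F_{i+1}$, relative to $\partial\Delta^k$, within $1/i$ of $F$. Run these homotopies on successive intervals accumulating at time $1$, and take the value $F$ at time $1$. This is a homotopy in $\Emb^{top}(L,X)$ from $F_1$ to $F$ relative to $\partial\Delta^k$.

Thus every singular simplex whose boundary lies in the Kan subcomplex $\Emb^{lf}(L,X)$ can be deformed into that subcomplex relative to its boundary. This proves the proposition.
\end{proof}

\section{Independence of the smooth structure}\label{sec_independence}

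We return to arcs in a connected $4$-manifold $X$ with boundary.

\begin{Proposition}\label{prop_independence}
Let $\tau_0,\tau_1$ be smooth structures on $X$ that agree near $x_0$ and $x_1$. Then $E^{sm}(X_{\tau_0})$ and $E^{sm}(X_{\tau_1})$ are weakly equivalent over $E^{lf}(X)$.
\end{Proposition}

We first express the smooth arc space as a homotopy pullback, and then show that the diagram is independent of the smooth structure. The first step uses the contractibility of the space of arcs with one free end. This device goes back to Cerf and also underlies \cite{KT24}.

\subsection{A pullback description of the smooth arc space}\label{subsec_pullback}

Let $X$ be smooth, and let $\bullet$ stand for $sm$ or $lf$. For a point or closed interval $A\subset I$, let $\cG^{lf}(A)$ be the simplicial set of locally flat families along $A$. Let $\cG^{sm}(A)$ be the subcomplex of families of smooth embeddings that are continuous in the $C^\infty$ topology. The restriction maps between these simplicial sets are Kan fibrations, by \eqref{eqn_theta} and its smooth analogue \cite{Cer61}.

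For $0<c<1$, the simplicial set $\cG^\bullet([0,c])$ is contractible. Indeed, the families in a finite subcomplex are all defined on $[0,c+\eta)$ and equal to $e$ on $[0,\eta]$, for some $\eta>0$. Precompose them with an isotopy of smooth self-embeddings of $[0,c+\eta)$, fixed near $0$, that shrinks this interval into $[0,\eta]$. This deforms the subcomplex to a point. Likewise $\cG^\bullet([c,1])$ is contractible.

Choose $c$ so close to $1$ that $e$ is defined near $[c,1]$ and is linear there in a smooth chart at $x_1$. Put $x=e(c)$ and $V^\bullet=\cG^\bullet(\{c\})$, and base $V^\bullet$ at the germ $v$ of $e$. Taking the derivative at $c$ gives a weak equivalence from $V^{sm}$ to the tangent sphere bundle of $\Int X$. In particular $V^{sm}$ is connected. Let $\iota:V^{sm}\to V^{lf}$ be the inclusion.

Let $F^\bullet$ be the fiber of $\cG^\bullet([0,c])\to V^\bullet$ over $v$. Let $b\in\cG^{sm}([0,c])$ be a reparametrized initial segment of $e$ near $x_0$, and let $w$ be its germ at $c$. Let $\Pi^\bullet$ be the space of paths from $w$ to $v$ in $|V^\bullet|$. We have weak equivalences
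\begin{equation}\label{eqn_loops}
F^\bullet\longrightarrow\hofib_v\big(\cG^\bullet([0,c])\to V^\bullet\big)\longleftarrow\Pi^\bullet\simeq\Omega V^\bullet,
\end{equation}
compatible with $\iota$. The last one is given by concatenation with a path $\alpha$ from $v$ to $w$ in $|V^{sm}|$.

\begin{Lemma}\label{lem_pullback}
The map $\iota$ is $3$-connected as a map to the component of $v$, and there is a homotopy cartesian square
\[
\begin{tikzcd}
E^{sm}(X)\ar[r]\ar[d]&\Omega V^{sm}\ar[d,"\Omega\iota"]\\
E^{lf}(X)\ar[r]&\Omega V^{lf}.
\end{tikzcd}
\]
Up to homotopy, the bottom map depends only on $c$, $b$, and the homotopy class of the path $\iota\circ\alpha$.
\end{Lemma}

\begin{proof}
Let $E_c^\bullet$ be the fiber of $E^\bullet(X)\to\cG^\bullet([c,1])$ over $e$. The base is contractible, so $E_c^\bullet\to E^\bullet(X)$ is a weak equivalence. Restriction gives a square
\begin{equation}\label{eqn_EF}
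\begin{tikzcd}
E_c^{sm}\ar[r]\ar[d]&F^{sm}\ar[d]\\
E_c^{lf}\ar[r]&F^{lf}.
\end{tikzcd}
\end{equation}
Let $X^\circ$ be obtained from $X$ by replacing $x$ with its sphere of directions, which becomes a new boundary component. Let $X'\subset X^\circ$ be the open complement of the lift of the segment $e([c,1])$. After reparametrizing $[0,c]$ by $I$, we have $F^\bullet=E^\bullet(X^\circ)$ and $E_c^\bullet=E^\bullet(X')$, and the horizontal maps are induced by $X'\subset X^\circ$.

By (F3), every component of $E^{lf}(X')$ contains a smooth arc. Choose a tube in $X'$ around such an arc, and apply Proposition \ref{prop_square} to both $X'$ and $X^\circ$. It follows that \eqref{eqn_EF} induces an equivalence of the vertical homotopy fibers over that arc. Hence \eqref{eqn_EF} is homotopy cartesian. Combining it with \eqref{eqn_loops} gives the square in the statement and the description of its bottom map.

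By (F3), Proposition \ref{prop_square} and Lemma \ref{lem_alexander}, every homotopy fiber of $F^{sm}\to F^{lf}$ is equivalent to $\cK$, which is simply connected. So $\Omega\iota$ is $2$-connected, which proves the first assertion.
\end{proof}

\subsection{Comparing two smooth structures}

\begin{proof}[Proof of Proposition \ref{prop_independence}]
Choose the chart at $x_1$, the number $c$, and the segment $b$ within the region where $\tau_0$ and $\tau_1$ agree. For $i=0,1$, write $\iota_i:V_i\to V^{lf}$ for the map $\iota$ associated with $\tau_i$. Both maps are surjective on $\pi_1$, so we can choose the two paths $\alpha$ to have homotopic images in $V^{lf}$. By Lemma \ref{lem_pullback}, the spaces $E^{sm}(X_{\tau_i})$ are then the homotopy pullbacks of the maps $\Omega\iota_i$ along the same map $E^{lf}(X)\to\Omega V^{lf}$. It suffices to show that $\Omega V_0$ and $\Omega V_1$ are equivalent over $\Omega V^{lf}$.

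Since $\Int X$ is a connected open smooth $4$-manifold, there is a based CW complex $Q$ of dimension at most $3$ with a homotopy equivalence $u:Q\to(\Int X,x)$. Evaluation at $c$ defines a map $\mathrm{ev}:V^{lf}\to\Int X$, and we have homotopy fiber sequences
\[
S^3\xrightarrow{\ j_i\ }V_i\xrightarrow{\ \mathrm{ev}\circ\iota_i\ }\Int X.
\]
Here $j_i$ is given by the straight germs through $x$ in the common chart, so $\iota_0j_0=\iota_1j_1$.

Because $S^3$ is $2$-connected and $\dim Q\le3$, the map $u$ lifts up to based homotopy to a map $s_0:Q\to V_0$. Because $\iota_1$ is $3$-connected, there is a based map $s_1:Q\to V_1$ with $\iota_1s_1\simeq\iota_0s_0$ by a based homotopy. Composing with $\mathrm{ev}$ shows that $s_1$ also lifts $u$. Define
\[
m_i:\Omega S^3\times\Omega Q\to\Omega V_i,\qquad m_i(\gamma,\gamma')=(j_i\circ\gamma)\cdot(s_i\circ\gamma'),
\]
where the dot denotes concatenation. The lift $s_i$ splits the long exact sequence of the fiber sequence above, so $m_i$ is a weak equivalence. Finally, $\iota_0j_0=\iota_1j_1$ and $\iota_0s_0\simeq\iota_1s_1$ imply
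\[
\Omega\iota_0\circ m_0\simeq\Omega\iota_1\circ m_1.
\]
Thus both $\Omega V_0$ and $\Omega V_1$ are equivalent to $\Omega S^3\times\Omega Q$ over $\Omega V^{lf}$.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Part (1) is Proposition \ref{prop_lf_top}.

For Part (2), let $\nu$ be a tube around $f_0$. By Proposition \ref{prop_square} and Lemma \ref{lem_alexander}, the homotopy fiber of $E^{sm}(X)\to E^{lf}(X)$ over $f_0$ is $E^{sm}(\nu)\simeq\cK$, mapping to $E^{sm}(X)$ by inclusion. Part (1) allows us to replace $E^{lf}(X)$ by $\Emb^{top}(I,X)$. By (F3), every component of this space contains a smooth arc. The remaining assertions follow from the long exact sequence, since $\cK$ is simply connected and $\pi_2\cK\cong\bZ$.

Part (3) follows from Proposition \ref{prop_independence} by composing with the map $|E^{lf}(X)|\to\Emb^{top}(I,X)$.
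\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_examples}]
(1) Fix a smooth arc $f_0$ with tube $\nu$, and lift $\nu$ to the contractible universal cover $\widetilde X$. Lifting arcs defines a map from the component $E^{sm}(X)_{f_0}$ to $E^{sm}(\widetilde X)$. Its restriction to $E^{sm}(\nu)\simeq\cK$ is a weak equivalence by Lemma \ref{lem_contractible}. By Theorem \ref{thm_main}(2), the map
\[
E^{sm}(X)_{f_0}\to E^{sm}(\widetilde X)\times\Emb^{top}(I,X)_{f_0}
\]
is therefore an equivalence on homotopy fibers over the second factor, and hence a weak equivalence. Take the union over all components.

(2) Let $Y$ be obtained by filling the given boundary sphere with a ball. Then $X$ can be identified with the manifold $Y^\circ$ obtained by replacing the center $x$ of the ball with its sphere of directions, in such a way that $e$ is radial at $x_1$. The equivalences \eqref{eqn_loops} use only the germ at $x_0$ and a straight germ $v$ through $x$. Applied to $Y$, they identify $E^{sm}(X)\to E^{lf}(X)$ with $\Omega\iota$, where $\iota:V^{sm}\to V^{lf}$ is now formed from germs in $Y$. We show that $\iota$ is injective on all homotopy groups. The result then follows from Parts (1) and (2) of Theorem \ref{thm_main}.

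A class in the kernel of $\pi_n\iota$ maps to zero in $\pi_n(\Int Y)$. So it is represented by the straight germs through $x$ with directions given by a map $a:S^n\to S^3$. A null-homotopy in $V^{lf}$ consists of embeddings defined on $[c,c+\eta]$, for some small $\eta>0$. Evaluating at $c$ and $c+\eta$ shows that the composite
\[
S^n\xrightarrow{\ a\ }S^3\longrightarrow\Int Y\setminus\{x\}\longrightarrow C_2(Y)
\]
is null-homotopic, where $S^3$ is included as a small sphere about $x$. The fibration $C_2(Y)\to\Int Y$ has a section, given by a nowhere zero vector field. Hence the last map is injective on homotopy groups. The middle map is also injective on homotopy groups, because $\partial Y\ne\emptyset$ gives $Y\setminus\{x\}\simeq Y\vee S^3$. Therefore $a$ is null-homotopic.
\end{proof}

\end{document}
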